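\documentclass[reprint,aip,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title{Finite-amplitude acousto-mechanical analogy and pattern selection of a microbubble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An ultrasound-driven bubble and a vertically shaken ring of pendula are known to share a Mathieu equation. This analogy is linear, so it fixes neither the amplitude of a surface mode nor its shape among the $2n+1$ degenerate spherical harmonics. Here the cubic amplitude equation of a weakly damped gas bubble in potential flow is derived in three dimensions, with coefficients in closed form for every degree $n$. At finite amplitude the ring is shown to reproduce the sectoral modes of the bubble. For every $n$, the sectoral and axisymmetric modes keep their shape in explicit (possibly empty) intervals of one parameter, essentially the detuning divided by the squared amplitude. For $n=3$ and $n=4$ all standing waves are found and the stability of each is determined. As the driving frequency is lowered, a tetrahedral or cubic pattern gives way to the axisymmetric mode, which is stable only at finite amplitude, and then to the sectoral mode described by the ring.
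\end{abstract}

\maketitle

\section{Introduction}

A pulsating bubble loses its spherical shape through a parametric instability. Plesset \cite{Plesset} obtained the linear equation of the surface modes, Eller and Crum \cite{Eller} studied their thresholds, and Versluis \textit{et al.} \cite{Versluis} recorded them on microbubbles. The linear theory selects the degree $n$ of a mode, but it cannot distinguish between the $2n+1$ harmonics of that degree. Besides axisymmetric (zonal) shapes, experiments near walls show sectoral and tesseral shapes \cite{Fauconnier}, and polyhedral ones that are involved in drug delivery \cite{Cattaneo}.

Nonlinear theories have mostly assumed axial symmetry. Tsamopoulos and Brown \cite{TB} computed the frequency shifts of the lowest free modes. Shaw \cite{Shaw}, and Gu\'edra and Inserra \cite{Guedra}, described the saturation of driven modes with third-order models. In three dimensions, Natarajan and Brown \cite{NB} averaged the Lagrangian of a free inviscid drop, and found its zonal modes $n=3,4$ to be unstable. Maksimov and Leighton \cite{Maksimov} explained patterns on driven bubbles by resonant three-wave couplings. Ebo-Adou \textit{et al.} \cite{EboAdou} obtained polyhedral patterns in simulations of a driven drop. Symmetry arguments \cite{Busse,CLM} list candidate patterns, but the choice between them depends on coefficients that symmetry does not supply.

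Chaline \textit{et al.} \cite{Chaline} proposed a ring of coupled pendula as a macroscopic model of the bubble. They showed that, for long wavelengths and small amplitudes, both systems obey a Mathieu equation. The patterns seen on the ring are, however, saturated states, and a ring has far fewer ways to deform than a sphere. One may therefore ask which finite-amplitude motion of the bubble the ring represents, and when the bubble actually performs it.

In this study both questions are answered for a weakly damped bubble in potential flow. The averaging method is that of Ref.~\onlinecite{NB}. To our knowledge, the closed-form coefficients for a gas bubble of arbitrary degree, and the resulting stability intervals, are new. The amplitude equation is obtained by a formal asymptotic expansion, and the later statements are exact consequences of that equation. All numbers are rounded values of the formulas given. No experiment or simulation is reported.

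Section II derives the amplitude equation of the bubble, and Sec.~III compares it with that of the ring. The standing waves and their stability are the subject of Sec.~IV. Conclusions are drawn in Sec.~V.

\section{Nonlinear microbubble dynamics}

\subsection{Energy of the deformed bubble}

The liquid is incompressible and unbounded, its flow derives from a potential $\phi$, and the gas pressure is uniform. Units are such that the equilibrium radius, the density and the surface tension equal one. Brackets $\langle\cdot\rangle$ denote the mean over the unit sphere, $\|F\|^2=\langle F\bar F\rangle$, $\nabla$ is the angular gradient, and $[F]_l$ is the part of $F$ of degree $l$. We write
\begin{equation}
\lambda_l=l(l+1),\quad k_l=l+1,\quad K_l=\lambda_l-2,
\end{equation}
and drop the index when $l=n$. The Lamb frequencies are $\omega_l^2=k_lK_l$ for $l\ge1$, and $\omega_0$ is the Minnaert frequency.

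The surface $r=R(\theta,\varphi,t)$ is described by $\xi$, with $R^3=1+3\xi$. The volume then depends only on $\langle\xi\rangle$, and the momentum conjugate to $\xi$ is $p=-\phi|_{r=R}$, as for water waves \cite{Zakharov}. All energies are divided by $4\pi$.

Let $q=\ln R$, and let $\psi$ be the value of $r\partial_r\phi$ on the surface. When the surface is displaced at fixed $p$, Green's identity gives the change of kinetic energy
\begin{equation}\label{hadamard}
\delta H_{\rm kin}=\tfrac12\left\langle e^{q}\left[(1+|\nabla q|^2)\psi^2-|\nabla p|^2\right]\delta q\right\rangle .
\end{equation}
Let $\Lambda$ multiply the degree $l$ by $k_l$. In the liquid $r\partial_r\phi=-\Lambda\phi$, so a Taylor expansion about $r=1$ yields
\begin{equation}
\psi=\Lambda p+\Lambda(q\Lambda p)-q\Lambda^2p+O(q^2).
\end{equation}
We integrate Eq.~(\ref{hadamard}) from the sphere, where $H_{\rm kin}=\frac12\langle p\Lambda p\rangle$, and put $q=\xi-\frac32\xi^2+\dots$. We then add the surface energy $\langle R^2(1+|\nabla q|^2)^{1/2}\rangle$ and the energy of the gas. Linear terms cancel at equilibrium. With $W=(\Lambda p)^2-|\nabla p|^2$, the next three orders are
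\begin{align}
H_2={}&\tfrac12\langle p\Lambda p+|\nabla\xi|^2-2\xi^2\rangle+\tfrac12(\omega_0^2+2)\langle\xi\rangle^2,\\
H_3={}&\langle\tfrac12\xi W+\tfrac43\xi^3-2\xi|\nabla\xi|^2\rangle,\\
H_4={}&\tfrac12\langle(\xi\Lambda p)\Lambda(\xi\Lambda p)-\xi^2(\Lambda p)(\Lambda^2p)-\xi^2W\rangle\nonumber\\
&+\langle7\xi^2|\nabla\xi|^2-\tfrac73\xi^4-\tfrac18|\nabla\xi|^4\rangle .
\end{align}
Higher powers of $\langle\xi\rangle$ are omitted, since $\langle\xi\rangle$ will be of second order. The sound field adds the energy $P\cos(\omega_et)\langle\xi\rangle$.

Dissipation is represented by linear damping. The mode $n$ has the Lamb rate $\gamma_n=(n+2)(2n+1)\mu$, with $\mu$ the dimensionless viscosity. The radial mode has a rate $\gamma_0\ge0$, which may include thermal and radiation losses.

\subsection{Amplitude equation}

Let $\omega_e$ be close to $2\omega_n$, with $n\ge2$. At first order
\begin{equation}
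\xi_1=z\,e^{-i\omega_et/2}+{\rm c.c.},\qquad p_1=\dot\xi_1/k,
\end{equation}
where $z(\theta,\varphi,t)$ is a slowly varying complex harmonic of degree $n$. It is of order $\epsilon$, while $P$, $\gamma_n$ and $\omega_e-2\omega_n$ are of order $\epsilon^2$. Shape modes of other degrees are assumed to be off resonance. In particular $\omega_l\ne2\omega_n$ for even $l$ with $2\le l\le2n$, which is true for the degrees evaluated below.

For harmonics $F,G$ of degree $n$, applying the Laplacian to $FG$ gives
\begin{equation}\label{product}
[\nabla F\cdot\nabla G]_l=(\lambda-\lambda_l/2)\,[FG]_l .
\end{equation}
Only the even degrees $l\le2n$ occur, and all sums over $l$ run over these values. By Eq.~(\ref{product}) and an integration by parts, the part of $H_3$ that is linear in the second-order fields $\xi_2,p_2$ is $\langle\mathcal F\xi_2+\mathcal Gp_2\rangle$, with
\begin{align}
[\mathcal F]_l&=\tfrac12(k+\lambda_l/2)[p_1^2]_l-(2K+\lambda_l)[\xi_1^2]_l,\\
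[\mathcal G]_l&=k_l(k-l/2)[\xi_1p_1]_l .
\end{align}
Hamilton's equations then give
\begin{align}\label{slaved}
(\partial_t^2+\omega_l^2)[\xi_2]_l&=[\dot{\mathcal G}]_l-k_l[\mathcal F]_l\nonumber\\
&=k_lb_l[z\bar z]_l+k_ld_l\left([z^2]_le^{-i\omega_et}+{\rm c.c.}\right),
\end{align}
where
\begin{align}
b_l&=3K+2\lambda_l-K\lambda_l/(2k),\\
d_l&=K(l-2k+\tfrac52)+\lambda_l\left(1+K/(4k)\right).
\end{align}
Equation (\ref{slaved}) describes the mixing of the mode $n$ with the even modes. For $l=0$ it also contains the damping $\gamma_0$ and the source $-P\cos\omega_et$.

We now average the Lagrangian $\langle p\dot\xi\rangle-H$ over the fast time, and use
\begin{equation}
U_l=\|[z^2]_l\|^2,\qquad V_l=\|[z\bar z]_l\|^2 .
\end{equation}
From Eq.~(\ref{product}) and $\langle\xi_1^2|\nabla\xi_1|^2\rangle=\lambda\langle\xi_1^4\rangle/3$, the degree $l$ contributes
\begin{equation}\label{direct}
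\frac Kk\Big[\Big(k+k^3+\frac{\lambda_l}2\Big)(U_l-2V_l)+k^2k_lU_l\Big]+\nu_l(2U_l+4V_l)
\end{equation}
to the average of $H_4$, with
\begin{equation}
\nu_l=\tfrac73(\lambda-1)-\tfrac18(\lambda-\lambda_l/2)^2 .
\end{equation}
Eliminating $p_2$ adds the average of $-\|[\mathcal G]_l\|^2/2k_l$, which is $-(K/k)k_l(k-l/2)^2U_l$. Eliminating $\xi_2$ with Eq.~(\ref{slaved}) adds, for $l\ge2$, the last terms of Eqs.~(\ref{Al}) and (\ref{Bl}) below. The total is
\begin{equation}\label{cH}
\cH(z)=\sum_l\,(A_lU_l+B_lV_l),
\end{equation}
\begin{align}
A_l&=K\Big[1+k^2+\lambda_l\frac{4k+2-l}{4k}\Big]+2\nu_l-\frac{k_ld_l^2}{\omega_l^2-4\omega_n^2},\label{Al}\\
B_l&=-K\Big[2+2k^2+\frac{\lambda_l}{k}\Big]+4\nu_l-\frac{b_l^2}{2K_l}.\label{Bl}
\end{align}
For $l=0$ the last terms are to be left out, so $\cH$ depends only on $n$. Table \ref{coef} lists the coefficients.

The radial mode is treated separately. Its mean value is $b_0\|z\|^2/\omega_0^2$, and its amplitude at the frequency $\omega_e$ is $(d_0\langle z^2\rangle-P/2)/D$, where
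\begin{equation}
D=\omega_0^2-\omega_e^2-2i\gamma_0\omega_e,\qquad d_0=-\tfrac12(4n-1)K .
\end{equation}
Varying $\bar z$ in the averaged Lagrangian, inserting these values and adding the damping, we obtain
\begin{align}\label{amp}
i(z'+\Gamma z)={}&\Big(\delta-\frac{9K^2}{\omega_0^2}\|z\|^2\Big)z\nonumber\\
&+\Big(h-\frac{2d_0^2}{D}\langle z^2\rangle\Big)\bar z+\frac{\partial\cH}{\partial\bar z}.
\end{align}
The prime stands for $(2\omega_n/k)\,d/dt$. The damping $\Gamma$, the detuning $\delta$ and the drive $h$ are given in Table \ref{analogy}, and the phase of $z$ has been chosen to make $h$ positive. Note that $\delta>0$ when $\omega_e<2\omega_n$.

\begin{table}[t]
\caption{Coefficients of Eq.~(\ref{cH}), with $A_l$ above $B_l$.}\label{coef}
\begin{ruledtabular}
\begin{tabular}{crrr}
$l$&$n=3$&$n=4$&$n=5$\\ \hline
0&185.333&456.667&946.333\\
 &$-309.333$&$-958.667$&$-2251.333$\\
2&274.007&658.570&1333.488\\
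 &$-441.615$&$-1305.647$&$-3034.333$\\
4&417.208&867.241&1689.882\\
 &$-345.583$&$-974.111$&$-2260.790$\\
6&203.092&1405.153&2131.958\\
 &$-430.111$&$-959.039$&$-2099.083$\\
8&&691.279&5459.190\\
 &&$-1179.285$&$-2181.048$\\
10&&&1711.065\\
 &&&$-2637.539$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The coefficients can be compared with three classical results. A free mode at constant volume has the relative frequency shift $\cH/(K\|z\|^2)$.

For $n\to\infty$, the pair $(A_l,B_l)/n^4$ tends to $(\frac34,-\frac52)$ as $l/n\to0$ and to $(\frac94,-3)$ as $l/n\to2$. Plane capillary waves of steepness $\epsilon$ then have the shift $-\epsilon^2/16$ when they travel and $-17\epsilon^2/64$ when they stand. These are the values of Crapper \cite{Crapper} and Concus \cite{Concus}.

The replacements $n\to-n-1$ and $l\to-l-1$ in Eqs.~(\ref{Al}) and (\ref{Bl}) turn the bubble into a drop. For its zonal mode $n=2$ with $\|z\|=1$, one finds $A_l+B_l=(23,-\frac{145}6,-\frac{408}5)$ and $U_l=V_l=(1,\frac{20}{49},\frac{36}{49})$, so that $\cH=-34409/735$. A deformation $\epsilon P_2(\cos\theta)$ thus has the shift $-\frac12\frac{34409}{29400}\epsilon^2$, which is the result of Ref.~\onlinecite{TB}.

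\section{The parametrically driven ring at finite amplitude}

\subsection{The discrete lattice}

With friction, the ring of $N$ pendula of Ref.~\onlinecite{Chaline} obeys
\begin{align}
\ddot\Theta_j+\beta\dot\Theta_j&+(\Omega_0^2+\eta\cos\omega_et)\sin\Theta_j\nonumber\\
&=C^2(\Theta_{j+1}-2\Theta_j+\Theta_{j-1}).
\end{align}
Its modes are $\cos n\varphi_j$ and $\sin n\varphi_j$, with $\varphi_j=2\pi j/N$ and $\Omega_n^2=\Omega_0^2+4C^2\sin^2(\pi n/N)$. We take $0<2n<N$ and $4n\ne N$, and put
\[
\Theta_j=\sqrt2\,(z_1\cos n\varphi_j+z_2\sin n\varphi_j)e^{-i\omega_et/2}+{\rm c.c.}
\]
With the same ordering as before, the resonant terms give, for $z=(z_1,z_2)$,
\begin{align}\label{ring}
2i\Omega_n(\dot z+\tfrac12\beta z)={}&(\Omega_n^2-\tfrac14\omega_e^2)z+\tfrac12\eta\bar z\nonumber\\
&-\tfrac14\Omega_0^2\left[2|z|^2z+(z\cdot z)\bar z\right].
\end{align}
No long-wavelength limit is needed.

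\subsection{Analogy}

Let $Y_n^m$ have the Condon--Shortley phase and unit norm. We use the real basis $e_0=Y_n^0$, $e_m=\sqrt2\,{\rm Re}\,Y_n^m$, $e_m^s=\sqrt2\,{\rm Im}\,Y_n^m$.

In Ref.~\onlinecite{Chaline} the ring was compared with the zonal mode $e_0$. Its normal modes are, however, the equatorial traces of the sectoral harmonics $e_n$ and $e_n^s$. These span the fields that change sign under a rotation by $\pi/n$ about the polar axis. Since Eq.~(\ref{amp}) is odd in $z$ and isotropic, the plane $z=z_1e_n+z_2e_n^s$ is invariant.

On this plane the remaining rotations and reflections allow only the cubic terms $|z|^2z$, with a real coefficient, and $(z\cdot z)\bar z$. These are the terms of Eq.~(\ref{ring}). In both systems the angular momentum $j={\rm Im}(\bar z_1z_2)$ therefore obeys $j'=-2\Gamma j$. Bounded motions approach the invariant set $j=0$, on which $z=Z\,(\cos\chi,\sin\chi)$ with $\chi$ constant, and
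\begin{equation}\label{scalar}
i(Z'+\Gamma Z)=\delta Z+h\bar Z+2G|Z|^2Z .
\end{equation}

Table \ref{analogy} gives the coefficients. Suppose that $G$ is real and nonzero, as it is when radial losses are negligible. After $Z$ is scaled by $(\Gamma/|G|)^{1/2}$ and the slow time by $1/\Gamma$, Eq.~(\ref{scalar}) depends only on $\delta/\Gamma$, $h/\Gamma$ and the sign of $G$. That sign is reversed by $Z\to i\bar Z$, $\delta\to-\delta$. A ring with matching values of the two ratios thus reproduces the growth, saturation and hysteresis of the sectoral standing wave. It remains to find when the bubble stays in the sectoral plane.

\begin{table}[t]
\caption{Parameters of Eq.~(\ref{scalar}). For the bubble $Q=\cH(a)$, where $a$ is the pattern. The ring corresponds to $a=e_n$.}\label{analogy}
\begin{ruledtabular}
\begin{tabular}{lcc}
&Microbubble&Pendula ring\\ \hline
prime&$(2\omega_n/k)\,d/dt$&$2\Omega_n\,d/dt$\\
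$\Gamma$&$2\omega_n\gamma_n/k$&$\Omega_n\beta$\\
$\delta$&$(\omega_n^2-\omega_e^2/4)/k$&$\Omega_n^2-\omega_e^2/4$\\
$h$&$|d_0P/D|$&$\eta/2$\\
$G$&$Q-9K^2/(2\omega_0^2)-d_0^2/D$&$-3\Omega_0^2/8$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Pattern selection}

\subsection{Stability criterion}

A standing wave is a steady solution $z=Za$ of Eq.~(\ref{amp}), where the pattern $a$ is real with $\|a\|=1$, and $Z=\sqrt I\,e^{i\alpha}\ne0$. Substitution shows that $a$ must be a critical point of $\cH$ on the real unit sphere. The amplitude then obeys Eq.~(\ref{scalar}) with $Q=\cH(a)$, so that
\begin{equation}\label{branch}
h=|\delta-i\Gamma+2GI| .
\end{equation}
The linearization of Eq.~(\ref{scalar}) has the trace $-2\Gamma+8I\,{\rm Im}\,G<0$ and the determinant $2I\,d(h^2)/dI$. The wave is therefore stable to changes of $Z$ on the part of the branch where $I$ increases with $h$. We consider only this part.

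To test changes of shape, let $u,v$ be real and orthogonal to $a$. Since $\cH(\bar z)=\cH(z)$, two symmetric operators $\sM$ and $\sX$ are defined by
\begin{align}
\cH(a+u+iv)={}&Q+2\langle u(\sM+Q)u\rangle\nonumber\\
&-2\langle v(\sX+Q)v\rangle+\dots
\end{align}
Put $z=e^{i\alpha}(\sqrt I\,a+u+iv)$ and
\begin{equation}\label{x}
x=\frac{\delta}{I}-\frac{9K^2}{\omega_0^2}.
\end{equation}
The quantities $\|z\|^2$ and $\langle z^2\rangle$ are unchanged at first order. The steady equation reads $he^{-2i\alpha}-2d_0^2I/D=i\Gamma-(x+2Q)I$, and it eliminates both $h$ and $D$ from the linearization:
\begin{equation}
u'=2I(x-\sX)v,\qquad v'=-2\Gamma v-2I\sM u .
\end{equation}
This structure is familiar from the parametrically driven Schr\"odinger equation \cite{Barashenkov}. The growth rates $s$ solve
\begin{equation}\label{growth}
s(s+2\Gamma)+4I^2\vartheta=0,
\end{equation}
where $\vartheta$ is an eigenvalue of $(x-\sX)\sM$.

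The operator $\sM$ vanishes on the infinitesimal rotations of $a$, which give $s=0$ and $s=-2\Gamma$. The product is then block triangular, and its other eigenvalues follow by projecting $\sX$ and $\sM$ on the orthogonal complement of the rotations. If all the corresponding rates have negative real parts, the wave is asymptotically stable up to a rotation. On any block where the projected operators are scalars, the condition is
\begin{equation}\label{criterion}
\sM\,(x-\sX)>0,
\end{equation}
and the opposite inequality implies instability.

For a unit vector $v$, let $P_l=\langle[a^2]_l[v^2]_l\rangle$ and $S_l=\|[av]_l\|^2$. Expanding Eq.~(\ref{cH}) gives
\begin{align}
\langle v\sM v\rangle&=\sum_l(A_l+B_l)(P_l+2S_l)-Q,\label{Msum}\\
\langle v\sX v\rangle&=\sum_l\left[(A_l-B_l)P_l-2A_lS_l\right]-Q .\label{Xsum}
\end{align}

The patterns $a=e_0$ and $a=e_n$ are critical points by symmetry. For both, $\sM$ and $\sX$ commute with the rotation by $\pi/n$ and with $\varphi\to-\varphi$, and for $e_0$ with all rotations about the axis. They are therefore scalars $\sM_m,\sX_m$ on each order $m$. Once the rotations of $a$ are removed, the orders left are $2\le m\le n$ for $e_0$, and $0\le m\le n-2$ for $e_n$.

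Let $C_l(m,m')$ be the Clebsch--Gordan coefficient $\langle n\,m,n\,m'|l,m+m'\rangle$, and $w_l=(2n+1)^2C_l(0,0)^2/(2l+1)$. For $a=e_j$ with $j=0$ or $n$, and $v=e_m$, the product rule of spherical harmonics gives
\begin{align}
P_l&=(-1)^{j+m}w_l\,C_l(j,-j)\,C_l(m,-m),\nonumber\\
S_l&=\tfrac12w_l\left[C_l(j,m)^2+C_l(j,-m)^2\right],\label{PS}\\
Q&=\sum_l(A_l+B_l)w_l\left[C_l(j,-j)^2+\tfrac12\delta_{jn}\delta_{l,2n}\right].\nonumber
\end{align}
Thus, for any $n$ for which no $\sM_m$ vanishes, the zonal or sectoral wave is stable in the interval
\begin{equation}\label{interval}
\max_{\sM_m>0}\sX_m<x<\min_{\sM_m<0}\sX_m
\end{equation}
and unstable outside it. The end points depend only on $n$ and on the pattern. For $a=e_n$, this is the range in which the ring represents a stable motion of the bubble.

\subsection{Standing waves of degrees 3 and 4}

For these degrees it is convenient to use invariants of the kind employed for spinor condensates \cite{Kawaguchi}. With $\bm{\mathcal L}=\bm r\times\bm\nabla$, define $\bm J=-i\langle\bar z\bm{\mathcal L}z\rangle$ and the symmetric traceless tensor
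\[
T_{ij}(v,w)=\tfrac12\langle\mathcal L_iv\,\mathcal L_jw+\mathcal L_jv\,\mathcal L_iw\rangle-\tfrac13\lambda\delta_{ij}\langle vw\rangle .
\]
An isotropic, phase-invariant quartic form is a Hermitian form on $z\otimes z$, which contains each even degree $l\le2n$ once. Such forms make up a space of dimension $n+1$. We can therefore write
\begin{align}\label{inv}
\cH={}&c_0\|z\|^4+c_1|\langle z^2\rangle|^2+c_2|\bm J|^2\nonumber\\
&+c_3|T(z,\bar z)|^2+c_4|T(z,z)|^2,
\end{align}
with $c_4=0$ for $n=3$, provided that the forms are independent. At $z=Y_n^m$ they take the values
\[
1,\quad\delta_{m0},\quad m^2,\quad\tfrac16(3m^2-\lambda)^2,\quad\lambda^2(\tfrac16\delta_{m0}+\tfrac14\delta_{m1}),
\]
which for $m=0,\dots,n$ are indeed independent. At the same points $U_l=w_lC_l(m,m)^2$ and $V_l=w_lC_l(m,-m)^2$. Matching Eqs.~(\ref{cH}) and (\ref{inv}) gives Table \ref{cs}.

\begin{table}[t]
\caption{Values of $\cH(Y_n^m)$ and the coefficients $c_m$ of Eq.~(\ref{inv}).}\label{cs}
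\begin{ruledtabular}
\begin{tabular}{crrrr}
$m$&$\cH(Y_3^m)$&$c_m$ $(n=3)$&$\cH(Y_4^m)$&$c_m$ $(n=4)$\\ \hline
0&$-322.642$&$-64.446$&$-969.076$&$-170.852$\\
1&$-136.721$&$-125.289$&$-429.526$&$-366.816$\\
2&$-54.508$&2.484&$-152.378$&23.399\\
3&$-249.753$&$-5.5378$&$-17.779$&$-7.0426$\\
4&&0&$-716.706$&0.5715\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a real pattern, $Q=c_0+c_1+cf$, where $c=c_3+c_4<0$, $f=|\tau|^2$ and $\tau=T(a,a)$. The standing waves are thus the critical points of $f$. Their symmetry types are known from bifurcation theory \cite{Busse,CLM}. We derive the list here because we need it to be complete.

With $g_m=[\lambda-m(m+1)]^{1/2}$ and $\Delta=T_{xx}-T_{yy}$, the usual matrix elements of angular momentum give
\begin{align}\label{elements}
T_{zz}(e_m,e_m)&=m^2-\lambda/3,\quad \Delta(e_1,e_1)=-\lambda/2,\nonumber\\
T_{xz}(e_m,e_{m+1})&=(2m+1)g_m/4,\\
\Delta(e_m,e_{m+2})&=g_mg_{m+1}/2 .\nonumber
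\end{align}
The last two lines carry an extra factor $\sqrt2$ when $m=0$. Elements involving $e_m^s$ follow by rotation. A pattern is critical if and only if it is an eigenvector of $\hat H=-\sum\tau_{ij}\mathcal L_i\mathcal L_j$, which is the Hamiltonian of a quantum top. There are three cases.

\textit{(i) $\tau$ has exactly two distinct eigenvalues.} Then $\hat H$ is a symmetric top, and $a$ is a rotated $e_m$. Every $m\ne1$ gives a critical point. The value $m=1$ is excluded because $\Delta(e_1,e_1)\ne0$.

\textit{(ii) $\tau$ has three distinct eigenvalues.} The operator $\hat H$ preserves the four classes of parity under half-turns about the principal axes. Given two classes, take as polar axis the one about which their parities agree. On each class $\hat H$ is tridiagonal, with nonzero off-diagonal entries. The two matrices differ only by the row and column $m=0$, or by the diagonal entry $m=1$, so their spectra interlace strictly. Hence $a$ lies in a single class, and it is critical for $f$ within that class. Up to a relabeling of the axes, the classes are as follows.

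For $n=3$, either $a=e_2^s$, which has $\tau=0$, or $a=e_0\cos\chi+e_2\sin\chi$. In the latter case $f=24y(5-4y)$ with $y=\cos^2\chi$, and $f$ is stationary in $\chi$ for $y=0,1,\frac58$. The last value gives $\tau$ the eigenvalues $(5,-\frac52,-\frac52)$, and the other two also give repeated eigenvalues.

For $n=4$ and $a=e_2^s\cos\chi+e_4^s\sin\chi$, one has $f=\frac32(\frac{28}3-12y)^2+56y(1-y)$, stationary for $y=0,1,\frac78$. The last value gives the eigenvalues $(\frac73,-\frac76,-\frac76)$, and again the other two give repeated ones.

The remaining class for $n=4$ contains the cubic pattern
\begin{equation}
a_{\rm cub}=\sqrt{7/12}\,e_0+\sqrt{5/12}\,e_4 .
\end{equation}
Write $a=\sigma a_{\rm cub}+\zeta_1(\sqrt{5/12}\,e_0-\sqrt{7/12}\,e_4)+\zeta_2e_2$ and $\zeta=\zeta_1+i\zeta_2$. Equation (\ref{elements}) gives
\[
\hat\tau\equiv\sqrt{\tfrac32}\,\tau_{zz}+\tfrac{i}{\sqrt2}(\tau_{xx}-\tau_{yy})=\tfrac8{\sqrt6}\big(\zeta^2-\sqrt{35}\,\sigma\bar\zeta\big),
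\]
and $f=|\hat\tau|^2$. Stationarity in $\arg\zeta$ requires $\sigma\,{\rm Im}\,\zeta^3=0$. If $\sigma=0$, stationarity in $\sigma$ requires ${\rm Re}\,\zeta^3=0$. Either way $\hat\tau^3$ is real, which means that $\tau$ has a repeated eigenvalue. Case (ii) is therefore empty.

\textit{(iii) $\tau=0$.} Place the pole at a maximum of $|a|$ and write $a=\sum a_mY_n^m$, so that $a_0\ne0$ and $a_{\pm1}=0$. For $n=3$, the equation $\tau=0$ gives $a_2=0$ and $5|a_3|^2=2a_0^2$. The solution is unique up to rotation and sign, so it is the tetrahedral pattern $e_2$. For $n=4$ the equations are
\begin{gather*}
\sqrt{45}\,a_0\bar a_2+\sqrt{14}\,a_2\bar a_4=0,\quad 5\sqrt7\,a_2\bar a_3+14a_3\bar a_4=0,\\
7|a_3|^2+28|a_4|^2=10a_0^2+8|a_2|^2 .
\end{gather*}
If $a_2a_3\ne0$, the first two give $|a_4|^2=\frac{45}{14}a_0^2$ and $|a_2|^2=\frac{18}5a_0^2$, which contradicts the third. There remain three solutions up to rotation about the pole and sign, with $a_2=a_3=0$, with $a_2=a_4=0$, and with $a_3=0\ne a_2$. The pattern $a_{\rm cub}$, seen along its fourfold, threefold and twofold axes, provides one of each kind. All three are thus $a_{\rm cub}$.

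Up to rotation and sign, the patterns are therefore $e_0,e_2,e_3$ for $n=3$, and $e_0,e_2,e_3,e_4,a_{\rm cub}$ for $n=4$.

\subsection{Results}

For a unit vector $v$ orthogonal to $a$ and to its rotations, the term $|\bm J|^2$ in Eq.~(\ref{inv}) does not contribute. With $E=\sum\tau_{ij}T_{ij}(v,v)$ and $F=|T(a,v)|^2$, we find
\begin{align}
\langle v\sM v\rangle&=c\,(E+2F-f),\label{ME}\\
\langle v\sX v\rangle&=-2c_0-cf-(c_3-c_4)E-2c_4F .\label{XE}
\end{align}
We decompose the perturbations under the rotations that map $a$ to $\pm a$, and remove the rotations of $a$ itself. For $e_2$ with $n=3$, a single triplet is left. For $a_{\rm cub}$, a doublet and a triplet are left. For $e_2$ with $n=4$, there remain $e_4^s$, a doublet containing $w=(\sqrt7e_1+3e_3)/4$, and the plane $(e_0,e_4)$. All these blocks are scalar except the last. Table \ref{blocks} gives one vector from each scalar block, with the resulting condition (\ref{criterion}). For $e_3$ with $n=4$ two blocks suffice, since their conditions are incompatible.

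\begin{table}[t]
\caption{Stability conditions from Eqs.~(\ref{elements})--(\ref{XE}).}\label{blocks}
\begin{ruledtabular}
\begin{tabular}{ccccccl}
$n$&$a$&$f$&$v$&$E$&$F$&Condition\\ \hline
3&$e_2$&0&$e_0$&0&30&$x<128.9$\\
&$e_0$&24&$e_2$&0&30&$x<261.8$\\
&&&$e_3$&$-30$&0&$x>95.7$\\
&$e_3$&$75/2$&$e_0$&$-30$&0&$x>170.4$\\
&&&$e_1$&$-45/2$&$15/2$&$x>212.0$\\ \hline
4&$a_{\rm cub}$&0&$e_2$&0&$280/3$&$x<235.0$\\
&&&$e_2^s$&0&$70/3$&$x<315.0$\\
&$e_2$&$32/3$&$e_4^s$&$-112/3$&14&$x>110.5$\\
&&&$w$&$14/3$&63&$x<374.3$\\
&$e_3$&$49/6$&$e_0$&$-70/3$&0&$x>216.9$\\
&&&$e_1$&$-119/6$&$63/2$&$x<207.5$\\
&$e_0$&$200/3$&$e_2$&$80/3$&90&$x<873.3$\\
&&&$e_3$&$-70/3$&0&$x>595.5$\\
&&&$e_4$&$-280/3$&0&$x>62.5$\\
&$e_4$&$392/3$&$e_0$&$-280/3$&0&$x>476.6$\\
&&&$e_1$&$-238/3$&0&$x>583.2$\\
&&&$e_2$&$-112/3$&14&$x>887.0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

On the plane $(e_0,e_4)$, Eqs.~(\ref{ME}) and (\ref{XE}) give
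\[
\sM=c\begin{pmatrix}196&12\sqrt{35}\\12\sqrt{35}&-20\end{pmatrix},\quad
\sX=\begin{pmatrix}510.9&-40.6\\-40.6&110.5\end{pmatrix}.
\]
The trace and determinant of $(x-\sX)\sM$ are
\begin{align*}
t_1&=176\,|c|\,(523.7-x),\\
t_2&=8960\,c^2(x-106.4)(515.0-x).
\end{align*}
Both are positive for $110.5<x<374.3$. For $x<304$ in this range the eigenvalues are real, hence positive, and the block is stable. For larger $x$ they are complex, and Eq.~(\ref{growth}) gives stability if and only if
\begin{equation}\label{hopf}
2t_1\Gamma^2>I^2(4t_2-t_1^2).
\end{equation}

For $n=5$ we use Eqs.~(\ref{Msum})--(\ref{PS}) directly. The sectoral wave has $\sM_m>0$ and $\sX_m=250,\,280,\,665,\,1880$ for $m=0,\dots,3$. The zonal wave has $\sM_2<0<\sM_3$, with $\sX_2=1288$ and $\sX_3=1578$. Its interval (\ref{interval}) is empty.

\begin{table}[t]
\caption{Stability of the standing waves. The list is complete for $n=3$ and $4$. The last column applies to a stiff gas, Eq.~(\ref{stiff}). The starred interval is subject to Eq.~(\ref{hopf}) for $x>304$, that is, for $\delta/h_c>0.33$.}\label{final}
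\begin{ruledtabular}
\begin{tabular}{clrcc}
$n$&Pattern&$Q$&$x$&$\delta/h_c$\\ \hline
3&tetrahedral&$-189.7$&$<128.9$&$(-1,0.51)$\\
&zonal&$-322.6$&$(95.7,261.8)$&$(0.17,0.68)$\\
&sectoral&$-397.4$&$>212.0$&$>0.36$\\ \hline
4&cubic&$-537.7$&$<235.0$&$(-1,0.28)$\\
&tesseral $e_2$&$-606.7$&$(110.5,374.3)^*$&$(0.10,0.45)^*$\\
&tesseral $e_3$&$-590.5$&never&never\\
&zonal&$-969.1$&$(595.5,873.3)$&$(0.44,0.82)$\\
&sectoral&$-1383.2$&$>887.0$&$>0.47$\\ \hline
5&zonal&$-1851.3$&never&never\\
&sectoral&$-3597.3$&$>1880$&$>0.35$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{final} collects the results. The intervals of $x$ hold for any Minnaert frequency and any radial damping. By Eq.~(\ref{x}), their ends are straight lines through the origin of the plane $(\delta,I)$. They can thus be tested by measuring the frequency and the amplitude of a mode, without calibrating the acoustic pressure.

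Close to threshold, at fixed $\delta\ne0$, $I$ is small and $|x|$ is large. For $n=3,4$ the only pattern that can then be stable is the polyhedral one if $\omega_e>2\omega_n$, and the sectoral one if $\omega_e<2\omega_n$. The zonal wave is unstable at onset, in agreement with Ref.~\onlinecite{CLM}. Table \ref{final} shows that it becomes stable at finite amplitude, without any anisotropy of the forcing.

The picture is simplest for a stiff gas, $\omega_0\gg\omega_e$, where $G=Q$ and $x=\delta/I$. The Arnold tongue is $|\delta|<h_c$, with $h_c=(h^2-\Gamma^2)^{1/2}$. The stable branch of Eq.~(\ref{branch}) is $2|Q|I=\delta+h_c$, and therefore
\begin{equation}\label{stiff}
\frac{\delta}{h_c}=\frac{x}{2|Q|-x}.
\end{equation}
This gives the last column of Table \ref{final}. As the frequency is lowered across the tongue, the stable patterns for $n=3$ are successively tetrahedral, zonal and sectoral. For $n=4$ they are cubic, tesseral, zonal and sectoral. Neighboring intervals overlap, so hysteresis between shapes is expected. The ring describes a stable motion of the bubble only in the low-frequency part of the tongue and in its continuation to $\delta>h_c$.

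\section{Conclusions}

The analogy between a microbubble and a ring of pendula has been extended to finite amplitude, where it holds for the sectoral modes. The three-dimensional amplitude equation of the bubble has been obtained in closed form for every nonresonant degree, together with the range in which the sectoral mode is stable. For $n=3$ and $4$, all standing waves have been classified and their stability determined. Zonal, sectoral and polyhedral shapes all arise from the same isotropic model, and the driving frequency selects among them.

The theory has limits. It is asymptotic in the viscosity, and requires damping rates that are small compared with the gaps $|\omega_l-2\omega_n|$. This is most restrictive for $n=5$, where $\omega_8$ is within about $3\%$ of $2\omega_5$. Vortical streaming is neglected, as in other potential-flow models. It is known to affect weakly damped Faraday waves \cite{Martin}, and it may shift the finite-amplitude boundaries. Overlapping tongues and attractors other than standing waves have not been studied. For $n=2$ the first three forms in Eq.~(\ref{inv}) exhaust $\cH$, so $\sM=0$ and the shape is decided at higher order. Walls and coatings, which are present in Refs.~\onlinecite{Fauconnier,Cattaneo}, would have to be included before a quantitative comparison with those experiments.

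\begin{thebibliography}{99}
\bibitem{Plesset} M. S. Plesset, J. Appl. Phys. \textbf{25}, 96 (1954).
\bibitem{Eller} A. I. Eller and L. A. Crum, J. Acoust. Soc. Am. \textbf{47}, 762 (1970).
\bibitem{Versluis} M. Versluis \textit{et al.}, Phys. Rev. E \textbf{82}, 026321 (2010).
\bibitem{Fauconnier} M. Fauconnier, J.-C. B\'era, and C. Inserra, Phys. Rev. E \textbf{102}, 033108 (2020).
\bibitem{Cattaneo} M. Cattaneo \textit{et al.}, ``Cyclic jetting enables microbubble-mediated drug delivery,'' Nat. Phys. \textbf{21}, 590 (2025).
\bibitem{TB} J. A. Tsamopoulos and R. A. Brown, J. Fluid Mech. \textbf{127}, 519 (1983).
\bibitem{Shaw} S. J. Shaw, Phys. Fluids \textbf{18}, 072104 (2006); \textbf{29}, 122103 (2017).
\bibitem{Guedra} M. Gu\'edra and C. Inserra, J. Fluid Mech. \textbf{857}, 681 (2018).
\bibitem{NB} R. Natarajan and R. A. Brown, J. Fluid Mech. \textbf{183}, 95 (1987).
\bibitem{Maksimov} A. O. Maksimov and T. G. Leighton, Proc. R. Soc. A \textbf{468}, 57 (2012).
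\bibitem{EboAdou} A. Ebo-Adou, L. S. Tuckerman, S. Shin, J. Chergui, and D. Juric, J. Fluid Mech. \textbf{870}, 433 (2019).
\bibitem{Busse} F. H. Busse, J. Fluid Mech. \textbf{72}, 67 (1975).
\bibitem{CLM} P. Chossat, R. Lauterbach, and I. Melbourne, Arch. Ration. Mech. Anal. \textbf{113}, 313 (1991).
\bibitem{Chaline} J. Chaline, N. Jim\'enez, A. Mehrem, A. Bouakaz, S. Dos Santos, and V. J. S\'anchez-Morcillo, ``Macroscopic acousto-mechanical analogy of a microbubble,'' arXiv:1509.06912 (2015).
\bibitem{Zakharov} V. E. Zakharov, J. Appl. Mech. Tech. Phys. \textbf{9}, 190 (1968).
\bibitem{Crapper} G. D. Crapper, J. Fluid Mech. \textbf{2}, 532 (1957).
\bibitem{Concus} P. Concus, J. Fluid Mech. \textbf{14}, 568 (1962).
\bibitem{Barashenkov} I. V. Barashenkov, M. M. Bogdan, and V. I. Korobov, Europhys. Lett. \textbf{15}, 113 (1991).
\bibitem{Kawaguchi} Y. Kawaguchi and M. Ueda, Phys. Rep. \textbf{520}, 253 (2012).
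\bibitem{Martin} E. Mart\'in, C. Martel, and J. M. Vega, J. Fluid Mech. \textbf{467}, 57 (2002).
\end{thebibliography}

\end{document}
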